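# A short proof of the classification of generic singularities of nilpotent orbit closures in exceptional types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Juteau, Levy and Sommers classified the singularities of minimal degenerations of nilpotent orbits in the exceptional Lie algebras. We give a shorter proof. The coordinate ring of a branch of the slice at $e$ is a graded Poisson algebra whose cotangent Lie algebra is a quotient of $\mathfrak g^e$. This reduces the classification to comparisons of degrees and weights. We use published tables, but no explicit orbit representatives and no new machine computation.

## 1. The theorem

Let $\mathfrak g$ be a complex simple Lie algebra with adjoint group $G$. A *minimal degeneration* is a pair $(\mathcal O,\mathcal O')$ of nilpotent orbits with $\mathcal O'$ maximal in $\overline{\mathcal O}\setminus\mathcal O$. Take an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e\in\mathcal O'$. Let $C$ be its centralizer in $G$, and let $\mathfrak c=\operatorname{Lie}C$. Put
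$$\mathcal S=e+\mathfrak g^f,\qquad S=\mathcal S\cap\overline{\mathcal O}.$$
A *branch* is an irreducible component $X$ of $S$. Its stabilizer in $C$ is $C_X$. We use the notation of [FJLS].

- $A_n,D_n,E_n$ are the simple surface singularities, and $a_n,\dots,g_2$ are the closures of the minimal nilpotent orbits.
- The *symmetry* of such a branch is the image of $C_X$ in the automorphism group of its Dynkin diagram. The symbols $B_n,C_n,F_4,G_2$ mean $A_{2n-1},D_{n+1},E_6,D_4$ with symmetry $\mathfrak S_2,\mathfrak S_2,\mathfrak S_2,\mathfrak S_3$. Superscripts $+$ and $++$ indicate symmetry $\mathfrak S_2$ and $\mathfrak S_3$.
- $kX$ means $k$ copies of $X$, any two meeting only at $e$, with Zariski tangent spaces meeting in $0$.
- $m$ and $m'$ are the spectra of the algebras generated by all quadrics and cubics on $\mathbb C^2$ and $\mathbb C^4$.
- $\mu=\operatorname{Spec}\mathbb C[u^4,u^2v^2,v^4,u^5v,u^3v^3,uv^5]$.
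- $\tau=\mathbb C^4/\langle\operatorname{diag}(\omega,\omega,\omega^{-1},\omega^{-1})\rangle$, where $\omega=e^{2\pi i/3}$.
- $a_2/\mathfrak S_2$ is the quotient of $a_2$ by an outer involution.
- $\chi$ is the isolated singularity of the blow-up of $\mathbb C^4/\Delta$ along its singular locus, where $\Delta$ is dihedral of order 10. Its affine chart is given in §5.

**Theorem.** *Let $\mathfrak g$ be exceptional and let $(\mathcal O,\mathcal O')$ be a minimal degeneration.*

*(a) Suppose $\dim S=2$. For $(D_7(a_1),E_8(b_6))$ we have $S\cong\mu$. Otherwise $S$, with its symmetry, is isomorphic to a simple surface singularity of type $A$–$G$ or to one of*
$$A_2^+,\ A_4^+,\ 2A_1,\ 3A_1,\ 3C_2,\ 3C_3,\ 3C_5,\ 4G_2,\ 5G_2,\ 10G_2,\ m.$$
*For the following five pairs in $E_8$, this is asserted up to normalization:*
$$\begin{gathered}(E_7(a_1),E_8(b_5)),\quad (E_8(b_5),E_8(a_6)),\quad (D_7,E_8(a_6)),\\ (D_6,D_5{+}A_2),\quad (D_7(a_2),D_5{+}A_2).\end{gathered}\tag{1}$$

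*(b) Suppose $\dim S>2$. For the pairs*
$$(2A_2{+}A_1,A_2{+}2A_1)\text{ in }E_6,\quad (A_4{+}A_1,A_3{+}A_2{+}A_1)\text{ in }E_7,\quad (A_4{+}A_3,A_4{+}A_2{+}A_1)\text{ in }E_8,\tag{2}$$
*$S$ is isomorphic to $\tau$, $a_2/\mathfrak S_2$ and $\chi$ respectively. Otherwise $S$, with its symmetry, is isomorphic to a minimal singularity of type $a$–$g$ or to one of*
$$a_2^+,\ a_3^+,\ a_4^+,\ a_5^+,\ 2a_2,\ d_4^{++},\ e_6^+,\ 2g_2,\ m'.$$

### Previous work

Brieskorn and Slodowy [Sl] treated the regular orbit, and Kraft and Procesi [KP] treated the classical types. The theorem above is [FJLS, Theorem 1.2]. There, ten pairs are treated up to normalization, and $\mu,\tau,a_2/\mathfrak S_2,\chi$ are identified up to smooth equivalence. The proofs for $\mu$ and $a_2/\mathfrak S_2$ were deferred to the computer-assisted paper [FJLS2]. I know of no other proof.

That proof finds points of the slices and identifies their orbits case by case, often by machine. It counts exceptional curves using the Springer correspondence. It treats each of the four special singularities by a separate explicit calculation.

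### What is new

- A moment map argument identifies the minimal singularities, $m$ and $m'$ without finding any point of the slice (§4).
- One argument treats $\tau$, $a_2/\mathfrak S_2$ and $\chi$ together (§5).
- The degrees of Poisson generators identify $\mu$. They also prove normality of the surfaces not covered by Broer's theorem (§6).

We obtain slightly more than [FJLS, Theorem 1.2]. The four special singularities are identified up to isomorphism. Five of the ten slices left open there are shown to be normal, and the other five are (1).

No lemma of [FJLS] or [FJLS2] is used. We do not rederive the labelled Hasse diagrams that accompany the theorem in [FJLS].

Several ideas are borrowed. Passing to subalgebras and looking for dense orbits come from [KP] and [FJLS]. The use of birational induction for surfaces comes from [FJLS]. The cotangent Lie algebra is used as an invariant in [Be] and [BBFJLS]. The use of $\mathrm{SL}_2\times\mathbb C^\times$ to study the fourfolds appears in [BBFJLS] and [FJLS2].

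## 2. Inputs

Write $\mathfrak g^e(i)$ for the $i$-eigenspace of $\operatorname{ad}h$ in $\mathfrak g^e$. **We give $\mathfrak g^e(i)$ degree $i+2$.** Write $V_n$ for the simple $\mathfrak{sl}_2$-module of highest weight $n$.

### Tables

**(T1) Orbit data.** We use the standard tables of closure orders, dimensions and weighted diagrams [Ca]. We also use the tables of the groups $C$ and their actions on $\mathfrak g^e$ [LT], and of the subalgebras $\mathfrak g^s$ for $s\in C$ [So]. They show the following.

> $(*)$ If $\dim S>2$ and the pair is not in (2), then $\mathfrak c$ has a simple ideal $\mathfrak z$ whose minimal nilpotent orbit has dimension $\dim S$.

For $e=0$ take $\mathfrak z=\mathfrak g$. The other orbits $\mathcal O'$ that occur are listed here, each followed by the type of $\mathfrak z$.

- In $F_4$: $A_1$: $C_3$; $\tilde A_1$: $A_3$; $A_2$: $A_2$; $\tilde A_2$: $G_2$.
- In $E_6$: $A_1$: $A_5$; $2A_1$: $B_3$; $A_3$: $B_2$; $2A_2$: $G_2$; $A_2,\ A_2{+}A_1,\ D_4$: $A_2$.
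- In $E_7$: $A_1$: $D_6$; $2A_1$: $B_4$; $(3A_1)''$: $F_4$; $A_2$: $A_5$; $A_2{+}A_1$: $A_3$; $A_4$: $A_2$; $D_4{+}A_1$: $B_2$; $A_3,\ (A_3{+}A_1)''$: $B_3$; $(3A_1)',\ 4A_1,\ D_4$: $C_3$; $A_2{+}3A_1,\ 2A_2,\ A_5''$: $G_2$.
- In $E_8$: $A_1$: $E_7$; $2A_1$: $B_6$; $A_2$: $E_6$; $4A_1$: $C_4$; $A_2{+}A_1$: $A_5$; $A_3$: $B_5$; $D_4(a_1)$: $D_4$; $A_4$: $A_4$; $D_4{+}A_1$: $C_3$; $D_5(a_1)$: $A_3$; $3A_1,\ D_4$: $F_4$; $A_2{+}2A_1,\ A_3{+}A_1,\ D_5$: $B_3$; $2A_2,\ 2A_2{+}A_1,\ A_5,\ E_6(a_3),\ E_6$: $G_2$; $2A_2{+}2A_1,\ A_3{+}2A_1,\ A_3{+}A_2,\ 2A_3,\ D_6$: $B_2$; $D_4(a_1){+}A_2,\ A_4{+}A_1,\ D_4{+}A_2,\ E_6(a_1)$: $A_2$.

**(T2) Branches.** The permutation character of $C/C^\circ$ on the branches is a coefficient of a Green function [BS, §5(E),(F)]. As in [FJLS], it is read from the tables of [BS, Sh]. The action is always transitive. The slice $S$ is reducible only for the following pairs, where $k$ is the number of branches.

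| $\mathfrak c$ | Pairs | $k$ |
|---|---|---|
| $2A_1$ | $(C_3(a_1),B_2)$ in $F_4$; $(A_3{+}A_2,D_4(a_1){+}A_1)$ in $E_7$; $(E_7(a_5),D_6(a_2))$ and $(E_7(a_4),D_6(a_1))$ in $E_8$ | 2 |
| $3A_1$ | $(D_4(a_1){+}A_1,D_4(a_1))$ in $E_7$; $(A_3{+}A_2,D_4(a_1){+}A_1)$ in $E_8$ | 3 |
| $2A_2$; $2G_2$ | $(A_2{+}A_1,A_2)$ in $E_6$; $(2A_2{+}A_1,2A_2)$ in $E_8$ | 2 |
| $\mathbb C^2$ | $(A_4,D_4(a_1))$ in $E_6$ | 3 |
| $0$ | $(C_3,F_4(a_3))$ in $F_4$; $(D_6(a_1),E_7(a_5))$ in $E_7$ | 4; 3 |
| $0$ | $(A_6,E_8(a_7))$; $(D_6(a_1),E_8(a_7))$; $(E_7(a_1),E_8(b_5))$ | 5; 10; 3 |

**(T3) Generators.** For distinguished $e$, the Lie algebra $\mathfrak g^e$ is nilpotent. It is therefore generated by a graded $C$-stable complement of $[\mathfrak g^e,\mathfrak g^e]$. We use eight rows of de Graaf's machine-computed tables [dG] of the degrees of these generators.

| $e$ | Degrees |
|---|---|
| $F_4(a_3),\ E_7(a_4),\ E_7(a_5),\ E_8(a_7)$ | all 4 (there are $6,4,6,10$ generators) |
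| $E_8(b_6)$ | $4,4,4,4,6$ |
| $E_8(b_5)$ | $4,4,4,4,8,8,12$ |
| $E_8(a_5)$ | $4,4,4,12,12$ |
| $E_8(b_4)$ | $4,4,6,8,12$ |

For $F_4(a_3)$ and $E_8(a_7)$, the tables of [PT] give $\mathfrak g^e(2)^C=\mathbb Ce$.

### General theorems

**(G1) Kraft–Procesi [KP].** In a classical Lie algebra, delete the common leading rows and columns of the two partitions.

- In codimension greater than 2, what remains is the pair (minimal orbit, zero) of a simple ideal of $\mathfrak c$. So $(*)$ holds in classical types too.
- In codimension 2, every branch is a simple surface singularity. Type $A_{2k}$ occurs only in $\mathfrak{sl}_N$, when what remains is $([2k+1],[2k,1])$.

**(G2) Hinich, Panyushev [Hi, Pa].** The normalization of $\overline{\mathcal O}$ has rational Gorenstein singularities.

**(G3) Broer [Br].** Suppose $\mathcal O$ is even, and the nodes labelled 0 in its weighted diagram are short and pairwise non-adjacent. Then $\overline{\mathcal O}$ is normal. In simply laced types all nodes count as short.

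**(G4) Namikawa [Na], Losev [Lo, §4.4].** Let $\mathcal O$ be birationally induced from a birationally rigid orbit $\mathcal O_L$ of a Levi subgroup $L$. Then $W=N_G(L,\mathcal O_L)/L$, acting on the centre of $\operatorname{Lie}L$, is the Namikawa Weyl group of the normalization of $\overline{\mathcal O}$.

Thus $W$ has one irreducible factor for each codimension 2 orbit whose normalized branches are singular. That factor is the Weyl group of the Dynkin diagram of the singularity, folded by its symmetry.

## 3. The Poisson algebra of a branch

In §§3–4, $\mathfrak g$ is any simple Lie algebra.

The Killing form identifies $\mathbb C[\mathcal S]$ with $\operatorname{Sym}\mathfrak g^e$. This algebra has a Poisson bracket of degree $-2$, whose symplectic leaves are the components of the intersections of $\mathcal S$ with adjoint orbits. For $a,a'\in\mathfrak g^e$, the bracket $\{a,a'\}$ equals $[a,a']$ plus terms that are at least quadratic. There are no extra terms if $a\in\mathfrak c$. See [GG, Pr].

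Since the degeneration is minimal, $S\setminus\{e\}=\mathcal S\cap\mathcal O$ is smooth and symplectic. In particular, distinct branches meet only at $e$.

Fix a branch $X$ and put $R=\mathbb C[X]$, a graded Poisson domain. Put $\mathfrak q=R_+/R_+^2$, and call an element of $R_+$ *indecomposable* if its image in $\mathfrak q$ is nonzero. Then
$$\mathfrak g^e\longrightarrow\mathfrak q\quad\text{is a surjective, graded, $C_X$-equivariant Lie homomorphism.}\tag{3}$$
By graded Nakayama, Lie generators of $\mathfrak g^e$ therefore generate $R$ as a Poisson algebra.

We have $R_1=0$ and $R_2=\mathfrak c/\mathfrak k$, where the ideal $\mathfrak k$ is the kernel of the action of $\mathfrak c$ on $X$. Call $X$ *faithful* if $\mathfrak k=0$.

**Lemma 1.** *Let $\mathfrak l$ be the centralizer in $\mathfrak g$ of a Cartan subalgebra of $\mathfrak k$. Then $X$ is a branch of a minimal degeneration in $\mathfrak l$. It is isomorphic, as a graded Poisson variety, to a faithful branch in a simple factor of $\mathfrak l$. In particular, if $\mathfrak c$ acts trivially on $X$, then $\mathcal O$ meets the Bala–Carter Levi subalgebra of $e$.*

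*Proof.* Both $X$ and the triple lie in $\mathfrak l$. Some $L$-orbit $\mathcal O_L\subset\mathcal O$ meets $X$ densely, so $X$ is a component of the slice of $\overline{\mathcal O_L}$ at $e$.

For $y\in\mathfrak l$ we have $[\mathfrak g,y]\cap\mathfrak l=[\mathfrak l,y]$. So distinct $L$-orbits within one $G$-orbit are incomparable in the closure order. Hence $(\mathcal O_L,Le)$ is minimal, and it involves only one simple factor of $\mathfrak l$. Finally, $\mathfrak k\cap\mathfrak l$ is central in $\mathfrak l$, which gives faithfulness. ∎

Let $T$ be a maximal torus of $C$. Its centralizer $\mathfrak g^T$ is the Bala–Carter Levi subalgebra of $e$, and has centre $\operatorname{Lie}T$.

Let $\varepsilon$ be a nonzero weight of $T$ on $\mathfrak g$. The centralizer of $\ker\varepsilon\subset\operatorname{Lie}T$ is a Levi subalgebra from which $\mathfrak g^T$ is obtained by deleting one node. Let $N$ be the coefficient of that node in the highest root of its component, and call $N$ the *mark* of $\varepsilon$. Then
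$$\text{the nonzero weights proportional to $\varepsilon$ are }\pm\alpha,\pm2\alpha,\dots,\pm N\alpha\text{, for some }\alpha.\tag{4}$$
Marks are at most 2 in classical types. A mark of 5 or 6 occurs only for $e=A_4{+}A_3$ and $e=A_4{+}A_2{+}A_1$ in $E_8$.

## 4. Minimal singularities, $m$ and $m'$

**Proposition 2.** *Suppose a simple ideal $\mathfrak z\subset\mathfrak c$ acts nontrivially on $X$, and its minimal nilpotent orbit $\mathcal O_{\min}$ has dimension at least $\dim X$. Then $R_2=\mathfrak z$. Either the projection $X\to\mathfrak z$ is an isomorphism onto $\overline{\mathcal O}_{\min}$, or some mark is at least 3 and $X\cong m$ or $m'$.*

*Proof.* The closure of the image of $X$ in $\mathfrak z$ is a nonzero irreducible invariant cone. So it contains $\mathcal O_{\min}$, and by dimension it equals $\overline{\mathcal O}_{\min}$. Hence the simply connected group of $\mathfrak z$ has an open orbit $U\subset X$ that covers $\mathcal O_{\min}$. Since $\overline{\mathcal O}_{\min}$ is normal,
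$$\mathbb C[\mathcal O_{\min}]=\mathbb C[\overline{\mathcal O}_{\min}]\subset R\subset\mathbb C[U].$$
If the covering is trivial, we are done.

Otherwise $\mathfrak z=\mathfrak{sp}(V)$ and $U=V\setminus0$, since all other minimal orbits are simply connected. Then $R\subset\mathbb C[V]$ contains all even polynomials and some odd ones, and the gradings agree. The homogeneous pieces of $\mathbb C[V]$ are pairwise non-isomorphic simple modules. So for some odd $n\ge3$, the ring $R$ is spanned by the even polynomials and the odd ones of degree at least $n$. Thus
$$\mathfrak q=\mathfrak z\oplus\operatorname{Sym}^nV.$$
By (3), $\operatorname{Sym}^nV$ occurs in $\mathfrak g^e(n-2)$. It has weights $\varepsilon$ and $n\varepsilon$, so by (4) some mark is at least $n$. Hence $\mathfrak g$ is exceptional and $n$ is 3 or 5.

*Suppose $n=3$.* If $\dim V\ge6$, then $\dim\mathfrak g^e(1)\ge56$. But $\mathfrak c$ has such an ideal only for $A_1$ in $F_4$, for $(3A_1)'$, $4A_1$, $D_4$ in $E_7$, and for $4A_1$, $D_4{+}A_1$ in $E_8$. In these cases $\dim\mathfrak g^e(1)=14,28,20,0,48,14$. So $\dim V\le4$, and $X\cong m$ or $m'$.

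*Suppose $n=5$.* Let $\mathfrak g_j$ be the weight space of $j\alpha$. Then $\mathfrak g_5\cap\mathfrak g^e(3)$ has nonzero image in $\mathfrak q$, while $\mathfrak g^e(1)$ has image zero. We get a contradiction by showing that
$$\mathfrak g_5\cap\mathfrak g^e(3)\subset[\mathfrak g^e(1),\mathfrak g^e(2)].$$
Decompose under $\langle e,h,f\rangle$.

- If $e=A_4{+}A_2{+}A_1$, then $\mathfrak g_5=V_2\otimes V_1$. The $A_1$-component of $e$ acts on the second factor. It sends the highest weight vector of weight 1 to that of weight 3.
- If $e=A_4{+}A_3$, put $\Lambda=\Lambda^2V_4=V_2\oplus V_6$. Then $\mathfrak g_1=\Lambda\otimes V_3$, $\mathfrak g_4=\Lambda^*$ and $\mathfrak g_5=V_3$, and the bracket $\mathfrak g_1\times\mathfrak g_4\to\mathfrak g_5$ is contraction. The highest weight vector of weight 1 in $V_2\otimes V_3$ has a nonzero coefficient on (lowest vector)$\,\otimes\,$(highest vector). Contracting it with the highest weight vector of $V_2^*$ gives that of $\mathfrak g_5$. ∎

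## 5. The three exceptional fourfolds

**Proposition 3.** *For the pairs (2), $S$ is isomorphic to $\tau$, $a_2/\mathfrak S_2$ and $\chi$ respectively.*

*Proof.* By (T2), $S=X$ is irreducible. In each case $[\mathfrak c,\mathfrak c]=\mathfrak{sl}_2$, with standard basis $E,H,F$. Under this subalgebra, $\mathfrak g^e$ decomposes by degree as follows [LT].

| $\mathfrak g$ | 2 | 3 | 4 | 5 | 6 | $\ge7$ | $(d,n)$ |
|---|---|---|---|---|---|---|---|
| $E_6$ | $V_2,V_0$ | $V_3^+,V_3^-$ | $V_4,V_2,V_0$ | $V_1^+,V_1^-$ | $V_2$ | | $(3,3)$ |
| $E_7$ | $V_2$ | | $V_8,V_4,V_0$ | | $V_6,V_2$ | $V_4$ | $(4,8)$ |
| $E_8$ | $V_2$ | $V_5$ | $V_4,2V_0$ | $V_5,V_1$ | $V_6,V_2$ | $V_4,2V_3,V_2,V_1$ | $(3,5)$ |

In $E_6$, a superscript gives the weight $\epsilon=\pm1$ of the centre of $\mathfrak c$. On the other summands $\epsilon=0$.

Let $b$ be a highest weight vector of $V_n$ in degree $d$, taking $V_3^+$ in $E_6$. Put $b_1=\{F,b\}$.

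**Step 1: the $b$-axis lies in $X$.** Give a function of degree $i$ and $H$-weight $j$ the new weight
$$w=i-\tfrac23j-\epsilon,\qquad w=i-\tfrac12j,\qquad w=i-\tfrac35j$$
in the three cases. The bracket lowers $w$ by 2. From the table,
$$w(b)=0,\qquad w(E)=\tfrac23,\ 1,\ \tfrac45,\qquad w(b_1)=\tfrac43,\ 1,\ \tfrac65,$$
and all other coordinates in a weight basis have $w>1$. No function has negative weight, so $\{b,b_1\}=0$.

Let $\ell\subset\mathcal S$ be the line on which all coordinates except $b$ vanish. Every function with $w>0$ vanishes on $\ell$. This includes the $G$-invariant polynomials of positive degree, so $\ell$ consists of nilpotent elements.

At a point of $\ell\setminus\{e\}$, the Poisson tensor pairs weight $w$ only with weight $2-w$. Its rank is therefore at most
$$2\,\#\{\text{coordinates with }w<1\}+\#\{\text{coordinates with }w=1\}=4.$$
It is nondegenerate on $b,b_1,E,H$, because $\{H,b\}=\{E,b_1\}=nb$ and their other brackets vanish on $\ell$. So the point lies in a nilpotent orbit above $\mathcal O'$ of dimension $\dim\mathcal O'+4$. By (T1), that orbit is $\mathcal O$. Hence $\ell\subset X$.

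**Step 2: coordinates where $b\ne0$.** The algebra $R[b^{-1}]$ is non-negatively graded by $w$. Its zero part is $\mathbb C[b^{\pm1}]$. Its positive part is the ideal of the smooth curve $\ell\setminus\{e\}$ in a smooth fourfold. By Step 1, the differentials of $b_1,E,H$ form a basis of the conormal bundle. Graded Nakayama gives
$$R[b^{-1}]=\mathbb C[b^{\pm1},r,E,H]=:P,\qquad r=\frac{b_1}{nb}.$$
The brackets in $P$ are
$$\{H,E\}=2E,\quad\{H,b\}=nb,\quad\{H,r\}=-2r,\quad\{E,r\}=1,\quad\{E,b\}=\{b,r\}=0.$$
The element $F-Hr-Er^2$ commutes with $b$ and $E$, so it lies in $\mathbb C[b^{\pm1},E]$. It has degree 2 and $H$-weight $-2$. Therefore, for some constant $\gamma$,
$$F-Hr-Er^2=0,\qquad\gamma E^3b^{-1},\qquad\gamma E^4b^{-2}\tag{5}$$
in the three cases. Rescaling $b$ moves a nonzero $\gamma$ to any other nonzero value.

**Step 3: comparison with a model.** Let $M$ be a finitely generated normal Poisson domain containing $E,H,F,b$, with $P\subset M[b^{-1}]$ and with the same relation (5). Suppose the functions $(\operatorname{ad}F)^kb$ vanish simultaneously only in codimension at least 2. We claim that $R\subset M$.

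Suppose $a\in R$ has a pole along a component of $\{b=0\}$ in $\operatorname{Spec}M$. By hypothesis, $\operatorname{ad}F$ is not tangent to that component. So each application of $\operatorname{ad}F$ raises the order of the pole. This is impossible, since $\operatorname{ad}F$ is locally nilpotent on $R$.

We use three models. In each, $\{b,b_1\}=0$ and (5) follow by direct substitution. The variables $p_i,q_i$ satisfy $\{q_i,p_j\}=\delta_{ij}$.

*(i)* Let $M=\mathbb C[p_1,p_2,q_1,q_2]^{\mathbb Z/n}$, where $\mathbb Z/n$ acts with weight $1$ on the $p_i$ and $-1$ on the $q_i$. Take
$$E=p_1q_2,\quad H=p_1q_1-p_2q_2,\quad F=p_2q_1,\quad b=p_1^n.$$
Then $r=p_2/p_1$ and $\gamma=0$. The common zero set is $p_1=p_2=0$.

*(ii)* Let $M=\mathbb C[a_2/\mathfrak S_2]$, with $n=8$. In terms of the entries $z_{ij}$ of a traceless matrix of rank one, take
$$E=z_{12}+z_{23},\quad H=2(z_{11}-z_{33}),\quad F=2(z_{21}+z_{32}),\quad b=z_{13}^2.$$
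Then $r=(z_{23}-z_{12})/(2z_{13})$ and $\gamma=-1/4$.

The involution fixes $\langle E,H,F\rangle=\mathfrak{so}_3$ and negates its complement $V_4$. So $M$ is generated by $E,H,F$ and $\operatorname{Sym}^2V_4=V_8\oplus V_4\oplus V_0$. If a square-zero matrix has skew part $K$ and symmetric part $Q$, then $Q^2=-K^2$. This expresses $V_4\oplus V_0$ in terms of $E,H,F$. Hence $M$ is generated by $E,H,F$ and the $(\operatorname{ad}F)^kb$. The latter vanish simultaneously only where $Q=0$. There $K^2=0$, so $K=0$.

*(iii)* Let $n=5$, and take
$$E=p_1p_2,\quad H=p_1q_1+p_2q_2,\quad F=-q_1q_2,\quad \beta_k=\frac{p_1^{5-k}q_2^k-p_2^{5-k}q_1^k}{p_1q_1-p_2q_2},\quad b=\beta_0.$$
The affine chart of $\chi$ has coordinate ring $M=\mathbb C[E,H,F,\beta_0,\dots,\beta_5]$, which is normal [BBFJLS, §2]. Here $(\operatorname{ad}F)^kb$ is proportional to $\beta_k$, and $\gamma=-1$. The common zero set of the $\beta_k$ is $\mathrm{SL}_2$-stable. Since $\beta_1^2-\beta_0\beta_2=E^3$, it is the vertex.

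**Step 4: conclusion.** In $E_6$, Step 3 with model (i) gives $R\subset M=\mathbb C[\tau]$. The ring $M$ is generated by $M_2$ and $M_3$, of dimensions 4 and 8. Step 1 applies equally to $V_3^-$, so $\dim R_3=8$. Then $\mathfrak c$ acts faithfully, so $\dim R_2=4$. Hence $R=M$.

In $E_7$ and $E_8$, suppose first that $\gamma\ne0$. Step 3 gives $R\subset M$ for model (ii) or (iii). Since $R$ contains the generators of $M$, we have $R=M$.

It remains to exclude $\gamma=0$. In that case $R$ lies in model (i), graded by $\deg p_i=d/n$ and $\deg q_i=2-d/n$. Define the *charge* of a monomial as its $p$-degree minus its $q$-degree. Charge is additive for both the product and the bracket.

A simple $\mathfrak{sl}_2$-submodule of negative charge has highest weight at least $n$ and degree at least $2n-d$. The table has no summand with both properties. So $R$ lies in the part of non-negative charge. Its elements with zero charge-0 component then form a prime Poisson ideal that contains $b$ but not $E$. This is impossible, since $X\setminus\{e\}$ is a single symplectic leaf. ∎

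**Corollary 4.** *In exceptional $\mathfrak g$, outside (2), a branch of dimension greater than 2 is either $m'$ or the minimal orbit closure of a simple ideal of $\mathfrak c$.*

*Proof.* Pass to a faithful branch by Lemma 1, and apply $(*)$ and Proposition 2. The faithful branch does not come from (2). If it did, one of the first two pairs of (2), or the pair $(2A_2{+}2A_1,A_2{+}3A_1)$, would be a minimal degeneration in a larger algebra. By (T1), none is. ∎

## 6. Surfaces

Let $\dim X=2$, and let $\tilde R$ be the normalization of $R$. By (G2), the completion of $\tilde R$ is $\mathbb C[[u,v]]^\Gamma$ for a finite subgroup $\Gamma\subset\mathrm{SL}_2$. A finite extension of the reductive group $\mathbb C^\times\times C_X$ acts on $\mathbb C[[u,v]]$, and this action can be linearized. Thus
$$\tilde R=\mathbb C[u,v]^\Gamma,\qquad\{u,v\}=1,\qquad\deg u+\deg v=2,$$
and $C_X$ acts through $N_{\mathrm{SL}_2}(\Gamma)/\Gamma$. If $\Gamma$ is cyclic of order $n$, we take it diagonal, so that $\tilde R=\mathbb C[uv,u^n,v^n]$.

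If $\deg u\ne\deg v$, all these groups act diagonally. So $\deg u=\deg v=1$ whenever $\Gamma$ is non-cyclic or the symmetry is nontrivial. If $X$ is normal or $e$ is even, then $\tilde R_1=0$, and hence $\Gamma\ne1$.

We use three elementary facts.

- **(S1)** Commuting functions of the same positive degree are proportional. Indeed, they are algebraically dependent and homogeneous.
- **(S2)** Homogeneous Poisson generators of $R$ have no common zero other than $e$. Otherwise they vanish on a curve. Curves are Lagrangian, so all their iterated brackets vanish there too. In particular, one generator never suffices.
- **(S3)** The restrictions of $R$ and $\tilde R$ to a curve have the same fraction field. This holds because the normalization is an isomorphism away from $e$.

**Proposition 5.** *In exceptional $\mathfrak g$, outside (1), every two-dimensional branch is normal or isomorphic to $m$, except that $(D_7(a_1),E_8(b_6))$ gives $\mu$.*

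By Lemma 1 and (G1), we may assume that $X$ is faithful and $\mathfrak g$ is still exceptional. By (S1), $\mathfrak c$ is $\mathfrak{sl}_2$, $\mathbb C$ or $0$. In the first case, Proposition 2 gives $A_1$ or $m$. The rest of this section treats the other two cases.

### 6.1 The case $\mathfrak c=\mathbb C$

Take $T=C^\circ$ diagonal. It centralizes $\Gamma$, so $\Gamma$ is cyclic, say of order $n$. The ring $R$ is spanned by monomials, and it contains the moment map $uv$.

By (S3), the monoid $\{a:u^{an}\in R\}$ generates $\mathbb Z$. Suppose it does not contain 1. Let $a$ be its least positive element, and let $a'$ be its least element not divisible by $a$. Then $2\le a<a'$, and both $u^{an}$ and $u^{a'n}$ are indecomposable. By (3) and (4), the mark is at least $a'\ge3$.

Among the orbits with $\mathfrak c=\mathbb C$, only two have mark at least 3. One is $D_5{+}A_2$ in $E_8$, whose two pairs are in (1). The other is $E_6(a_1){+}A_1$, with mark 3. There $(a,a')=(2,3)$, and the weight space of $3\alpha$ is $V_1$. So $u^{3n}$ has degree 3 and $u^{2n}$ has degree 2. This contradicts $R_2=\mathbb Cuv$.

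Hence $u^n\in R$, and likewise $v^n\in R$. So $R=\tilde R$.

### 6.2 The case $\mathfrak c=0$

Now $e$ is distinguished, and hence even. Theorem (G3) gives normality when $\mathcal O$ is regular or is one of the following:

- $F_4(a_1)$;
- $E_6(a_1)$ or $D_5$ in $E_6$;
- $E_7(a_1)$, $E_7(a_2)$ or $E_6(a_1)$ in $E_7$;
- $E_8(a_1),\dots,E_8(a_4)$.

The two pairs with $e=E_8(a_6)$ are in (1). The table lists all remaining pairs, with their birationally rigid induction data [Fu, §§3, 6] and the groups $W$ of (G4) [Ho]. The orbit $\mathcal O_L$ is zero unless shown.

| $e$ | $\mathcal O$ | $L,\ \mathcal O_L$ | $W$ |
|---|---|---|---|
| $F_4(a_3)$ | $B_3$ | $\tilde A_2$ | $G_2$ |
| | $C_3$ | $A_2$ | $G_2$ |
| $E_7(a_4)$ | $D_6$ | $D_4,\ [3,2^2,1]$ | $B_3$ |
| $E_7(a_5)$ | $A_6$ | $A_2{+}3A_1$ | $G_2$ |
| | $D_5{+}A_1$ | $2A_2$ | $G_2\times A_1$ |
| | $D_6(a_1)$ | $A_3$ | $B_3\times A_1$ |
| $E_8(a_7)$ | $A_6$ | $D_4{+}A_2$ | $G_2$ |
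| | $D_6(a_1)$ | $A_5$ | $G_2\times A_1$ |
| $E_8(b_6)$ | $E_6{+}A_1$ | $E_6,\ 2A_2{+}A_1$ | $G_2$ |
| | $D_7(a_1)$ | $A_3{+}A_2$ | $B_2\times A_1$ |
| $E_8(b_5)$ | $E_8(a_5)$ | $A_2{+}3A_1$ | $G_2\times A_1$ |
| | $E_7(a_1)$ | $A_3$ | $B_5$ |
| $E_8(a_5)$ | $E_8(b_4)$ | $A_2{+}2A_1$ | $B_3\times A_1$ |
| $E_8(b_4)$ | $E_7$ | $D_4,\ [3,2^2,1]$ | $F_4$ |

In the rows with a factor $A_1$, the closure $\overline{\mathcal O}$ contains exactly one other orbit of codimension 2. In the other rows it contains none. That other orbit has semisimple reductive centralizer, and $\mathcal O$ does not meet its Bala–Carter Levi subalgebra. By Lemma 1 and Proposition 2, its branches are $A_1$ or $m$.

So the first factor of $W$ belongs to $X$. This gives the following possibilities for $\tilde R$.

- A factor $G_2$ means type $D_4$, with symmetry of order divisible by 3.
- A factor $F_4$ means type $E_6$, with symmetry $\mathfrak S_2$.
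- A factor $B_k$ means type $A_{2k-1}$, $A_{2k}$ or $D_{k+1}$, with symmetry $\mathfrak S_2$.

In type $D_4$, the ring $\tilde R$ is Poisson generated by $\tilde R_4=\langle u^2v^2,\,u^4+v^4\rangle$. The full symmetry group $\mathfrak S_3$ acts irreducibly on this plane.

**The first eight rows.** By (T3) and (S2), $\dim R_4\ge2$. This excludes types $A_5$ and $A_6$, where $\tilde R_4=\mathbb Cu^2v^2$. So the type is $D_4$, and $R=\tilde R$.

**$(E_6{+}A_1,E_8(b_6))$.** Here $C_X=\mathfrak S_3$. By (T3) and (S2), $R_4\ne0$. So $R_4=\tilde R_4$ and $R=\tilde R$.

**$(E_7(a_1),E_8(b_5))$.** In types $A_9$ and $A_{10}$, all functions of degree 4, 8 or 12 vanish on $v=0$. This contradicts (T3) and (S2). So the normalized branches are $C_5$, which is all we need for this pair.

The last four pairs use one further observation. By [So], there are an element $s\in C$ and a decomposition $e=e_1+e_2$ in commuting $\mathfrak{sl}_2$-subalgebras of $\mathfrak g^s$, as in the table below. In a summand $V_i\otimes V_j$ of $\mathfrak g$, the kernel of $\operatorname{ad}e$ is a single Jordan block for $\operatorname{ad}e_2$, generated in degree $|i-j|+2$. So (3) gives:

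> **(S4)** If $e_2$ maps to $0$ in $R_4$, then indecomposables occur only in the degrees $|i-j|+2$. Non-invariant indecomposable $s$-eigenvectors occur only in the degrees coming from $\mathfrak g/\mathfrak g^s$.

| $e$ | $\mathfrak g^s$ | $e_1;\ e_2$ | Summands of $\mathfrak g/\mathfrak g^s$ | Their degrees |
|---|---|---|---|---|
| $E_8(b_6)$ | $E_6{+}A_2$ | $E_6(a_1);\ A_2$ | $V_i\otimes V_2$, $i=4,8,12$ | $4,8,12$ |
| $E_8(b_5)$ | $E_6{+}A_2$ | $E_6;\ A_2$ | $V_i\otimes V_2$, $i=0,8,16$ | $4,8,16$ |
| $E_8(a_5)$ | $D_8$ | regular in $\mathfrak{so}_{13}$; in $\mathfrak{so}_3$ | $V_i\otimes V_1$, $i=3,9,11,15,21$ | $4,10,12,16,22$ |
| $E_8(b_4)$ | $E_7{+}A_1$ | $E_7(a_1);\ A_1$ | $V_i\otimes V_1$, $i=5,11,15,21$ | $6,12,16,22$ |

The values of $i$ come from the Jordan types of $e_1$ on the modules of dimensions 27, 27, 64 and 56. The element $s$ has order 3 in the first two rows and order 2 in the others. For $E_8(b_5)$, the degrees coming from $\mathfrak g^s$ are $4,6,10,12,16,18,24$. For $E_8(a_5)$, they are multiples of 4.

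**$(D_7(a_1),E_8(b_6))$.** All degrees are even, so the type is $A_3$ and $\tilde R=\mathbb C[uv,u^4,v^4]$. The element $s$ acts nontrivially on $X$. Otherwise $X$ would be the nilpotent slice at $e$ in $\mathfrak g^s$, which has type $E_6$ [Sl]. So $s$ fixes $uv$ and multiplies $u^4,v^4$ by $\omega^{\pm1}$.

Functions of degree 6 vanish on both axes. So (T3) and (S2) show that the $s$-stable space $R_4$ contains $u^4$ and $v^4$.

Suppose $u^2v^2\notin R$. Then the invariant element $e_2$ maps to 0. The generator of degree 6 spans a representation of $\mathfrak S_3$, so it is $s$-invariant. Thus $R_6=\mathbb Cu^3v^3$. Now $(\operatorname{ad}u^4)^3v^4$ is a nonzero multiple of $u^9v$. This has degree 10, is not $s$-invariant, and does not lie in $R_4R_6$. That contradicts (S4).

So $R_4=\tilde R_4$, and taking brackets gives $R_6=\tilde R_6$. These two spaces generate $\mathbb C\oplus\tilde R_{\ge4}=\mathbb C[\mu]$. Since $R_2=0$, we conclude that $X\cong\mu$.

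**$(E_8(a_5),E_8(b_5))$.** Here $C_X=\mathfrak S_3$, so it suffices to show that $R_4\ne0$. Suppose $R_4=0$. Then $R$ is Poisson generated in degrees $8,8,12$, and (S4) gives $R_{14}=0$. By (S1), $\dim R_8\le1$, so $s$ acts trivially on $R_8$. But degree 8 does not come from $\mathfrak g^s$, so $R_8=0$. Only one generator remains, contradicting (S2).

**$(E_8(b_4),E_8(a_5))$.** The ring $R$ is Poisson generated by $R_4$ and two elements $y,y'$ of degree 12.

Suppose first that $R_4\subset\mathbb Cu^2v^2$, as is automatic in types $A_5$ and $A_6$. The restriction of $\tilde R$ to $v=0$ is $\mathbb C[u^k]$, with $k=4$, 6 or 7. Brackets with $u^2v^2$ vanish on this line. The largest degree in $\mathfrak g^e$ is 24, so $R$ is generated as an algebra by iterated brackets of degree at most 24. Those that can be nonzero on the line have degree 12, 22 or 24, and $k\nmid22$. So $R$ restricts into $\mathbb C[u^{12}]$, contradicting (S3).

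Thus the type is $D_4$. Choose coordinates in which $s$ fixes $u^2v^2$ and negates $u^4+v^4$. If $R_4\ne\tilde R_4$, then $R_4=\mathbb C(u^4+v^4)$, so $e_2$ maps to 0. By (S4), $R_{14}=0$. Then $u^4+v^4$ commutes with $y$ and $y'$, hence with all of $R$, which is impossible. So $R=\tilde R$.

**$(E_7,E_8(b_4))$.** Here $\tilde R=\mathbb C[x,y,z]/(x^4+y^3+z^2)$, with $x,y,z$ of degrees $6,8,12$. The element $s$ fixes $y$ and negates $x$ and $z$. Up to nonzero scalars,
$$\{x,y\}=z,\qquad\{x,z\}=y^2,\qquad\{y,z\}=x^3.$$
Since $\tilde R_4=0$, (S4) applies. By (T3), $R$ is Poisson generated by a subset of $\{x,y,x^2\}$ or of $\{x,y,z\}$.

Suppose this subset does not contain both $x$ and $y$. It has no common zero other than $e$, and it is not fixed pointwise by $s$. So it consists of $y$ and $z$, or of $x$ and $z$. In the first case $x^3$ is indecomposable, of degree 18. In the second case $yz=\{x,\{x,z\}\}$ is indecomposable, of degree 20. Both are negated by $s$, contradicting (S4). So $x,y\in R$, and $R=\tilde R$.

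This proves Proposition 5. ∎

## 7. Symmetry and branching

Our symmetries are realized by the standard automorphisms used in [Sl, FJLS]. For a minimal singularity, the image of $C_X$ in $\operatorname{Aut}\mathfrak z$ contains the inner automorphisms, and hence the relevant diagram automorphisms. For a surface with $\Gamma$ non-cyclic, $N_{\mathrm{SL}_2}(\Gamma)/\Gamma$ acts faithfully on the diagram. For $\Gamma$ cyclic, any element exchanging the axes is conjugate to $(u,v)\mapsto(v,-u)$.

### 7.1 Irreducible slices

By (T1), $C$ induces outer automorphisms on a simple ideal of $\mathfrak c$ only in types $A_2,\dots,A_5$, $E_6$ and $D_4$. In type $D_4$ it induces all of $\mathfrak S_3$. With Proposition 3 and Corollary 4, this proves (b) for irreducible $S$.

Now let $S$ be a surface. Its symmetry is a quotient of the symmetric group $C/C^\circ$, so it does not have order 3. By §6, it only remains to exclude $A_{2k}^+$ with $k\ge3$.

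In that case $u^{2k+1}$ has odd degree. Pass to the faithful branch of Lemma 1, in a simple algebra $\mathfrak g'$ with base point $e'$. Then $e'$ is not even, so it is not distinguished. By Proposition 2 its reductive centralizer is not $\mathfrak{sl}_2$, so it is $\mathbb C$. There are three possibilities.

- *$\mathfrak g'$ is classical.* By (G1), $\mathfrak g'=\mathfrak{sl}_N$ with $N\le8$, and so the pair is $([7],[6,1])$. In $\mathfrak g$ this gives $(A_6,A_5)$ or $(A_6{+}A_1,A_5{+}A_1)$. Neither is a minimal degeneration.
- *$\mathfrak g'=E_6$ and $e'$ is $A_4{+}A_1$ or $D_5(a_1)$.* The component group of $e'$ is trivial, so $W$ has a factor of rank $2k$. The larger orbit is not regular, so (G4) gives $2k\le5$.
- *$\mathfrak g'=E_8$ and $e'$ is $D_7(a_2)$ or $E_6(a_1){+}A_1$.* Then $\mathcal O$ is $A_7$, $E_6(a_1){+}A_1$, $E_8(b_6)$ or $E_7(a_3)$. The corresponding $L$ has type $D_5{+}A_2$, $E_7$, $A_3{+}A_2{+}A_1$ or $D_6$ [Fu, §§3, 6]. Its centre has dimension at most 2, so (G4) gives $k\le2$.

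This proves (a) for irreducible $S$.

### 7.2 Reducible slices with $\mathfrak c\ne0$

In the first four rows of (T2), $\mathcal O$ does not meet the Bala–Carter Levi subalgebra of $e$. So $\mathfrak c$ acts nontrivially on each branch.

In the first three rows, $\mathfrak c$ has $k$ simple ideals, permuted transitively by $C$, and Proposition 2 applies. When these ideals are $\mathfrak{sl}_2$, the Bala–Carter Levi subalgebra has type $B_2$, $D_4$, $D_4{+}A_1$ or $D_6$. All its marks are then at most 2, which excludes $m$.

So each branch is the minimal orbit closure of one ideal, and its tangent space is that ideal. By transitivity, the $k$ branches use all $k$ ideals. This gives $2A_1$, $3A_1$, $2a_2$ and $2g_2$.

Now take $(A_4,D_4(a_1))$ in $E_6$. By (S1), the kernel $\mathfrak k$ of each branch is a line. The three lines are distinct, because $C$ acts irreducibly on $\mathfrak c$. Lemma 1 identifies a branch with that of $([5,5],[5,3,1,1])$ in $D_5$, which has type $A_3$ [KP].

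The centralizer of the triple in $\mathrm{SO}_{10}$ is $\mathrm S(\mathrm O_1\times\mathrm O_1\times\mathrm O_2)$. It supplies an element that fixes $\mathfrak k$ and negates $\mathfrak c/\mathfrak k=\mathbb Cuv$. So each branch is $C_2$.

A vector tangent to two branches is killed by both kernels, hence by $\mathfrak c$. But the $\mathfrak c$-invariant tangent vectors of a branch form the line $\mathfrak k^\perp\subset\mathfrak c$, and these three lines are distinct. So $S\cong3C_2$.

### 7.3 Reducible slices with $\mathfrak c=0$

By §6.2, the pair $(E_7(a_1),E_8(b_5))$ gives $3C_5$ up to normalization. For the other four pairs, the branches are normal of type $D_4$, and in $E_7$ they are $C_3$. It remains to prove transversality, and to show that the symmetry in $F_4$ and $E_8$ is all of $\mathfrak S_3$.

**A basis of $\mathfrak g^e(2)$.** Let $e$ be $F_4(a_3)$ or $E_8(a_7)$, so that $C=\mathfrak S_n$ with $n=4$ or $5$. For a transposition $s=(ij)$, we have $\mathfrak g^s=\mathfrak g_{ij}\oplus\mathfrak s_{ij}$ [So]. Here $\mathfrak s_{ij}$ is a long root $\mathfrak{sl}_2$, and $\mathfrak g_{ij}$ is its centralizer, of type $C_3$ or $E_7$. Let $t_{ij}$ and $h_{ij}=[t_{ij},f]$ be the components of $e$ and $h$ in $\mathfrak s_{ij}$.

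The element $t_{ij}$ commutes with every $s$-invariant element of $\mathfrak g^e$. So for distinct indices we have the Drinfeld–Kohno relations
$$[t_{ij},t_{kl}]=0,\qquad[t_{ij},t_{ik}+t_{jk}]=0.\tag{6}$$

We claim that the $t_{ij}$ form a basis of $\mathfrak g^e(2)$. Normalize the invariant form so that $(h_{ij},h_{ij})=2$. Then $(h_{ij},h)=2$, and $(h,h)$ is 24 or 80. The subalgebra $\mathfrak s_{kl}$ lies in $\mathfrak g^s$, has Dynkin index 1, and differs from $\mathfrak s_{ij}$. So it lies in $\mathfrak g_{ij}$, and $(h_{ij},h_{kl})=0$.

By (T3), $\sum t_{ij}=\lambda e$ for some $\lambda$, and so $\sum h_{ij}=\lambda h$. Pairing with $h$ gives $\lambda=\frac12$ or $\frac14$. Pairing with $h_{ij}$ then gives $(h_{ij},h_{ik})=-\frac14$ in both cases. The Gram matrix of the $h_{ij}$ is therefore strictly diagonally dominant. Since $\dim\mathfrak g^e(2)=\binom n2$, the claim follows.

The orbit $E_7(a_5)$ is the component of $E_8(a_7)$ in $\mathfrak g_{45}$. Taking $(45)$-invariants, its space $\mathfrak g^e(2)$ has a basis consisting of $t_{12},t_{13},t_{23}$ and the projections of $t_{i4}+t_{i5}$ for $i\le3$. Rename these projections $t_{i4}$. Then (6) holds with $n=4$, and $C=\mathfrak S_3$ permutes the indices $1,2,3$.

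**The plane of a branch.** The surjection $\mathfrak g^e(2)\to R_4$ defines a plane $\Pi_X\subset\mathfrak g^e(2)^*$. Let $\bar t_{ij}$ be the image of $t_{ij}$ in $R_4$. By (6) and (S1), disjoint pairs of indices have proportional images. Also, the three images for any triangle of indices either lie on one line or sum to zero.

Some triangle, say $\{1,2,3\}$, has images that do not lie on one line. They then sum to zero and are pairwise independent. For $l>3$, the same two rules show that $(\bar t_{1l},\bar t_{2l},\bar t_{3l})$ is either zero or $(\bar t_{23},\bar t_{13},\bar t_{12})$. If $n=5$, they also show that $\bar t_{45}=0$ and that the second option holds for at most one $l$.

So $\Pi_X$ is determined by a subset of three or four indices. Every nonzero vector of $\Pi_X$ involves all the indices of that subset. Hence distinct planes meet in 0. (These planes are the resonance components of the braid arrangement; see [CS].)

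**Distinct branches have distinct planes.** Suppose that $X\ne X'$ and $\Pi_X=\Pi_{X'}$. We can choose two long root vectors $t,t'$ among the $t_{ij}$ whose images in $R_4$ are independent. In $F_4$ and $E_8$ this is clear. In $E_7$, all three branches would share the plane, so it would be $\mathfrak S_3$-stable, and we take $t_{12}$ and $t_{13}$.

By (T3) and the argument for (3), these two vectors generate the cotangent Lie algebra of $X\cup X'$. Since $(\operatorname{ad}t)^2\mathfrak g\subset\mathbb Ct$, comparing degrees gives $[t,[t,t']]=0$. Likewise $[t',[t,t']]=0$. So the cotangent space has dimension at most 3, and $X\cup X'$ embeds in $\mathbb C^3$. But two surfaces in $\mathbb C^3$ cannot meet in a single point. This is a contradiction.

**Conclusion.** The intersection $T_eX\cap T_eX'$ is dual to a quotient Lie algebra of $\mathfrak g^e$. That quotient is generated in degree 4, where it is dual to $\Pi_X\cap\Pi_{X'}=0$. So the branches meet transversally.

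In $F_4$ and $E_8$, the group $C_X$ is the stabilizer of $\Pi_X$. It is therefore $\mathfrak S_3$, $\mathfrak S_4$ or $\mathfrak S_3\times\mathfrak S_2$. None of these has a quotient of order 3, so the symmetry is $\mathfrak S_3$. We obtain $3C_3$, $4G_2$, $5G_2$ and $10G_2$.

This completes the proof of the Theorem. ∎
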